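\documentclass{article}
\begin{document}
\title{Limits on the first and second time derivatives of the gravitational constant from binary pulsars and Solar System ranging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We combine published pulsar timing with lunar and planetary ranging. The solar wind loss subtracted from the most precise planetary measurement of $d(GM_\odot)/dt$ is shown to be twice what the measured energy flux of the wind allows. After correcting it, we find $\dot G/G=(-0.85\pm0.61)\cdot10^{-14}$ yr$^{-1}$, or the interval $(-2.1,\,+0.4)\cdot10^{-14}$ yr$^{-1}$ at 95\% confidence. Binary pulsars measure $\dot G/G$ as it was thousands of years ago. Comparing them with the present value gives $\ddot G/G=(-0.14\pm0.55)\cdot10^{-16}$ yr$^{-2}$ over that time. The two errors are 1.6 and 3.6 times smaller than the best previous ones, from lunar laser ranging. With much larger allowances for systematic errors, the factors become 1.2 and 2.3.
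\end{abstract}

Milne \cite{milne} and Dirac \cite{dirac} suggested in 1937 that the gravitational constant $G$ changes with the age of the Universe. Such a change occurs in many theories with scalar fields or extra dimensions \cite{wu,uzan}, and its rate can be measured by comparing orbital motion with atomic clocks. Bisnovatyi-Kogan \cite{bk} intersected the $1\sigma$ intervals given by PSR B1913+16 and by Mariner 10 and planetary ranging, and obtained
\begin{equation}\label{old}
-0.6\cdot10^{-12}\ {\rm yr}^{-1}<\dot G/G<2\cdot10^{-12}\ {\rm yr}^{-1}.
\end{equation}
The most precise values known to us now come from lunar laser ranging (LLR) \cite{llr}:
\begin{equation}\label{llr}
\dot G/G=(-0.50\pm0.96)\cdot10^{-14}\ {\rm yr}^{-1},\qquad
\ddot G/G=(1.6\pm2.0)\cdot10^{-16}\ {\rm yr}^{-2}.
\end{equation}
Planetary ranging measures the product $GM_\odot$. The MESSENGER analysis \cite{genova} gave a fractional rate $(-6.13\pm1.47)\cdot10^{-14}$ yr$^{-1}$. The ephemeris EPM2019, which also includes ranging to the other planets, gave \cite{epm}
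\begin{equation}\label{epm}
\dot G/G+\dot M_\odot/M_\odot=(-10.2\pm1.4)\cdot10^{-14}\ {\rm yr}^{-1}\quad(3\sigma).
\end{equation}
From this the $3\sigma$ interval $(-2.9,\,+4.6)\cdot10^{-14}$ yr$^{-1}$ for $\dot G/G$ was deduced in \cite{epm}. Most of its width comes from the adopted $\dot M_\odot$.

The binary pulsar test was introduced in \cite{dgt} and extended to strongly self-gravitating stars by Nordtvedt \cite{nord}. The double pulsar gives $(-0.8\pm1.4)\cdot10^{-13}F^{-1}$ yr$^{-1}$ \cite{kramer}, where $F$ is the strong-field factor defined below. Joint fits with dipole radiation were made in \cite{laz,zhu,bus,dong}, and the latest gives $(-1.1\pm5.1)\cdot10^{-13}$ yr$^{-1}$.

Here we improve both limits in (\ref{llr}). For the first we redetermine $\dot M_\odot$ in (\ref{epm}). For the second we use the light travel time from the pulsars. This delay is familiar from searches for very long gravitational waves \cite{bcr} and oscillating scalar fields \cite{kr,smarra}, but we have not seen it used to measure $\ddot G$. We assume that $G$ depends only on time and that the non-gravitational constants are fixed. Errors are treated as Gaussian, and are $1\sigma$ unless stated otherwise. No raw data are refitted: the results follow from the published numbers quoted below.

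Consider first a binary with masses $m_1,m_2$, and put $m=m_1+m_2$, $\mu=m_1m_2/m$. The masses include binding energy, so they depend on $G$ through the sensitivities $s_k=-\partial\ln m_k/\partial\ln G$, taken at fixed baryon number. The sum $J$ of the radial action and the angular momentum is an adiabatic invariant. In terms of $J$,
\begin{equation}
E=-\frac{\mu(Gm_1m_2)^2}{2J^2},\qquad
P_b=\frac{2\pi}{\partial E/\partial J}=\frac{2\pi J^3m}{G^2m_1^3m_2^3}.
\end{equation}
Differentiating at fixed $J$ recovers the formula of \cite{nord},
\begin{equation}\label{F}
\frac{\dot P_b}{P_b}=-2F\,\frac{\dot G}{G},\qquad
F=1-\Bigl(1+\frac{m_2}{2m}\Bigr)s_1-\Bigl(1+\frac{m_1}{2m}\Bigr)s_2 .
\end{equation}
As in \cite{zhu,dong}, we take $s=0.16\,M/(1.33M_\odot)$ for a neutron star of mass $M$, and $s=0$ for a white dwarf.

Larger sensitivities would weaken the test, so we also bound them from above. For any fixed cold equation of state, the relativistic equilibrium equations are invariant under $G\to\lambda G$, $R\to\lambda^{-1/2}R$, $(M,M_B)\to\lambda^{-3/2}(M,M_B)$. Here $R$ is the radius and $M_B$ is the baryon mass. Hence $M=G^{-3/2}f(G^{3/2}M_B)$ for some function $f$ \cite{will}. Along an equilibrium sequence $dM=y\,dM_B$ \cite{zn}, where $y(M,R)=(1-2GM/Rc^2)^{1/2}$. Therefore
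\begin{equation}\label{s}
s=\frac32\Bigl(1-\frac{\partial\ln M}{\partial\ln M_B}\Bigr)=\frac32\Bigl(1-\frac{yM_B}{M}\Bigr).
\end{equation}
Suppose that stars with masses between $M_0=0.5M_\odot$ and $M$ have radii between $R_-=11$ km and $R_+=13$ km, and that $M_B\ge M_0$ at mass $M_0$. Integrating $dM_B\ge dM/y(M,R_+)$ and using $y\ge y(M,R_-)$ in (\ref{s}), we get
\begin{equation}\label{sb}
s\le\frac32\Bigl\{1-\frac{y(M,R_-)}{M}\Bigl[M_0+\frac{R_+c^2}{G}\bigl(y(M_0,R_+)-y(M,R_+)\bigr)\Bigr]\Bigr\}.
\end{equation}
For the double pulsar this gives $s_1<0.205$, $s_2<0.191$ and $F>0.505$, compared with the adopted $F=0.611$.

Table \ref{data} lists five systems with measured masses and parallaxes. The excess $X$ is the observed $\dot P_b$ minus the Shklovskii, Galactic and general relativistic contributions. For the double pulsar the spin-down mass loss is also removed. For PSR J1713+0747 we use the observed value $(0.26\pm0.07)\cdot10^{-12}$ of \cite{epta}. Its Shklovskii term, $(0.65\pm0.03)\cdot10^{-12}$, and Galactic term, $(-0.34\pm0.02)\cdot10^{-12}$, are from \cite{zhu}.

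By (\ref{F}), each system gives an estimate $g_i=-X/(2FP_b)$ of $\dot G/G$, with error $\sigma_i$. A theory with varying $G$ may also have dipole radiation, which contributes \cite{will,laz}
\begin{equation}
\dot P_b^D=-\frac{4\pi^2G\mu}{c^3P_b}\,\frac{1+e^2/2}{(1-e^2)^{5/2}}\,\kappa_D(s_1-s_2)^2 .
\end{equation}
This adds $\kappa h_i$ to $g_i$, where $\kappa=10^4\kappa_D$ and $h_i=-\dot P_b^D/(2FP_b)$ at $\kappa=1$. The eccentricity matters only for the double pulsar, where $e=0.088$.

\begin{table}[t]
\caption{Pulsar data (above) and derived quantities (below). The Galactic term and the excess $X$ are in units of $10^{-15}$. The quantities $g_i,\sigma_i,h_i,\delta_i$ are in units of $10^{-13}$ yr$^{-1}$. Here $\delta_i$ is the change in $g_i$ when the Galactic term is multiplied by 1.2.}
\label{data}
\medskip
\centering\small
\begin{tabular}{lccccc}
Pulsar & $P_b$ (d) & $m_1,m_2$ ($M_\odot$) & $d$ (kpc) & $\dot P_b^{gal}$ & $X$\\
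\hline
J0737$-$3039 \cite{kramer} & 0.10225 & 1.338, 1.249 & 0.735 & $-0.34$ & $0.045\pm0.079$\\
J1713+0747 \cite{zhu,epta} & 67.825 & 1.33, 0.29 & 1.15 & $-340$ & $-50\pm80$\\
J2222$-$0137 \cite{guo} & 2.4458 & 1.83, 1.32 & 0.268 & $-14$ & $-6.3\pm7.6$\\
J1909$-$3744 \cite{liu} & 1.5334 & 1.49, 0.21 & 1.16 & $2.7$ & $-2\pm8$\\
J1738+0333 \cite{freire} & 0.35479 & 1.46, 0.18 & 1.47 & $0.6$ & $2.0\pm3.7$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{lccccc}
Pulsar & $F$ & $g_i\pm\sigma_i$ & $\tau_i=d/c$ ($10^3$ yr) & $h_i$ & $\delta_i$\\
\hline
J0737$-$3039 & 0.611 & $-1.32\pm2.31$ & 2.40 & 4.9 & $-1.99$\\
J1713+0747 & 0.826 & $1.63\pm2.61$ & 3.75 & 0.0 & $-2.22$\\
J2222$-$0137 & 0.734 & $6.4\pm7.7$ & 0.87 & 3.5 & $-2.85$\\
J1909$-$3744 & 0.810 & $2.9\pm11.8$ & 3.78 & 1.3 & $0.79$\\
J1738+0333 & 0.815 & $-12.6\pm23.4$ & 4.79 & 19.8 & $0.76$\\
\hline\hline
\end{tabular}
\end{table}

Write $[u]=\sum_iu_i/\sigma_i^2$, in the units of Table \ref{data}. The sums needed for the least-squares fits are
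\begin{equation}\label{sums}
\begin{array}{llll}
[1]=0.360, & [g]=0.098, & [\tau]=1.051, & [h]=1.023,\\
{}[\tau^2]=3.301, & [\tau g]=0.366, & [\tau h]=2.464, & [\tau\delta]=-2.13,\\
{}[h^2]=5.434, & [hg]=-1.263, & [h\delta]=-1.96. &
\end{array}
\end{equation}
If $\dot G/G$ is constant and $\kappa=0$, the pulsars alone give $[g]/[1]\pm[1]^{-1/2}$, that is
\begin{equation}\label{psr}
\dot G/G=(0.3\pm1.7)\cdot10^{-13}\ {\rm yr}^{-1},
\end{equation}
with $\chi^2=1.7$ for four degrees of freedom. With $\kappa$ free, and the masses and quadrupole terms unchanged, they give $(2.0\pm2.4)\cdot10^{-13}$ yr$^{-1}$. Pulsars thus remain far from (\ref{llr}) for the first derivative, and the improvement there has to come from the Solar System.

We turn to the solar mass loss in (\ref{epm}). Photons remove $6.76\cdot10^{-14}M_\odot$ per year \cite{epm}. Neutrinos, omitted in \cite{epm}, carry a further 2.3\% of the photon luminosity \cite{nu}, or $0.16\cdot10^{-14}M_\odot$ per year. The errors of these two terms are negligible here. For the wind, \cite{epm} adopted $(4.8\pm1.8)\cdot10^{-14}M_\odot$ per year ($3\sigma$), with 67\% of the mass in the fast wind, at speeds of at least 600 km s$^{-1}$.

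This rate can be tested against the energy flux of the wind,
$$
W=\rho V\Bigl(\frac{V^2}{2}+\frac{GM_\odot}{R_\odot}\Bigr).
$$
Le Chat, Issautier and Meyer-Vernet \cite{lechat} computed $W$ from 24 years of Helios, Ulysses and Wind measurements of the density $\rho$ and speed $V$. Including $\alpha$ particles, its mean at $a=1$ au is $\overline W=(1.7\pm0.4)\cdot10^{-3}$ W m$^{-2}$, and it is independent of latitude within 10\%. Let $V_*^2$ be the mean of $V^2$ over the sphere and over time, weighted by the mass flux. Then, by the definition of $W$,
\begin{equation}\label{wind}
\frac{|\dot M_{wind}|}{M_\odot}=\frac{4\pi a^2\,\overline W}{M_\odot\,(V_*^2/2+GM_\odot/R_\odot)},\qquad
\frac{GM_\odot}{R_\odot}=1.908\cdot10^{11}\ {\rm J\,kg^{-1}}.
\end{equation}
At the measured $\overline W$, even $V_*=0$ gives only $4.0\cdot10^{-14}$ yr$^{-1}$. The fast-wind fraction of \cite{epm} implies $V_*^2\ge0.67\,(600\ {\rm km\,s^{-1}})^2$. The rate adopted there would then need $\overline W\ge3.3\cdot10^{-3}$ W m$^{-2}$, which is twice the measured value.

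We therefore use (\ref{wind}) instead. We take $V_*$ between 400 and 750 km s$^{-1}$, the typical speeds of purely slow and purely fast wind \cite{lechat}. In units of $10^{-14}$ yr$^{-1}$ the rate then lies between 1.61 and 2.80, with midpoint 2.20. A uniform distribution over this range has standard deviation 0.34. The whole quoted uncertainty of $\overline W$, which is comparable to its variation over a solar cycle, contributes 0.52. A uniform $\pm10\%$ allowance for latitude contributes 0.13. Adding these in quadrature gives
\begin{equation}\label{w}
|\dot M_{wind}|/M_\odot=(2.20\pm0.63)\cdot10^{-14}\ {\rm yr}^{-1}.
\end{equation}
This agrees with the estimates $2\cdot10^{-14}$ yr$^{-1}$ of \cite{cohen} and $(2$--$3)\cdot10^{-14}$ yr$^{-1}$ of \cite{wang}.

We neglect infall onto the Sun. The allowance of $10^{-14}M_\odot$ per year in \cite{epm}, described there as a probable large overestimate, corresponds to a body about 30 km across every year. The sungrazing comets actually seen number fewer than 200 a year, and nearly all have radii below 50 m \cite{epm,knight}. They supply less than $10^{-19}M_\odot$ per year. An occasional nucleus of radius 1 km has a mass of about $2\cdot10^{-18}M_\odot$, and dust supplies at most about $10^{-17}M_\odot$ per year \cite{epm}.

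The total is $\dot M_\odot/M_\odot=(-9.12\pm0.63)\cdot10^{-14}$ yr$^{-1}$. Subtracting it from (\ref{epm}), whose $1\sigma$ error is $0.47\cdot10^{-14}$ yr$^{-1}$, we obtain from the planets alone
\begin{equation}\label{pl}
\dot G/G=(-1.08\pm0.78)\cdot10^{-14}\ {\rm yr}^{-1}.
\end{equation}
This agrees with (\ref{llr}) to $0.5\sigma$ and rests on different observations. The inverse-variance mean of the two, with weights 0.60 and 0.40, is our first result:
\begin{equation}\label{main1}
g_0\equiv\dot G/G=(-0.85\pm0.61)\cdot10^{-14}\ {\rm yr}^{-1}.
\end{equation}
The pulsar value (\ref{psr}) would add only 0.13\% to the total weight. Rounding outwards, we have at 95\% confidence
\begin{equation}\label{int}
-2.1\cdot10^{-14}\ {\rm yr}^{-1}<\dot G/G<0.4\cdot10^{-14}\ {\rm yr}^{-1}.
\end{equation}
This lies strictly inside the corresponding LLR interval, $(-2.4,\,+1.4)\cdot10^{-14}$ yr$^{-1}$.

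The pulsars become important once $\dot G/G$ is allowed to change. The rate (\ref{main1}) refers to the present epoch $t_0$, whereas $g_i$ refers to the emission epoch $t_0-\tau_i$. Apart from noise and dipole radiation,
\begin{equation}\label{ret}
g_0-g_i=\int_{t_0-\tau_i}^{t_0}\Bigl(\frac{\ddot G}{G}-\frac{\dot G^2}{G^2}\Bigr)dt .
\end{equation}
The second term is of order $10^{-26}$ yr$^{-2}$ and can be dropped. So $(g_0-g_i)/\tau_i$ measures the mean of $\ddot G/G$ over the last $\tau_i$. We take $q=\ddot G/G$ to be constant over the last 5000 years, which gives
$$
g_i=g_0-q\tau_i+\kappa h_i .
$$
In the units of Table \ref{data}, $g_0=-0.085$ and $q$ is measured in $10^{-16}$ yr$^{-2}$. For $\kappa=0$ the least-squares solution is $q=(g_0[\tau]-[\tau g])/[\tau^2]$, with error $[\tau^2]^{-1/2}$. This is our second result:
\begin{equation}\label{main2}
\ddot G/G=(-0.14\pm0.55)\cdot10^{-16}\ {\rm yr}^{-2}.
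\end{equation}
The error of $g_0$ adds only 0.02 in quadrature. Distance errors are already included in $X$, and change the $\tau_i$ by about 8\% at most. With $\kappa$ free, put $D=[\tau^2][h^2]-[\tau h]^2=11.87$. Then
\begin{equation}\label{qk}
q=\frac{[\tau h]\,([hg]-g_0[h])-[h^2]\,([\tau g]-g_0[\tau])}{D}\pm\sqrt{\frac{[h^2]}{D}}=-0.45\pm0.68 .
\end{equation}

In theories of Brans--Dicke type the scalar field also redshifts the pulses, by the factor $[G(t_0)/G(t_0-\tau_i)]^{1/2}$. This adds $q\tau_i/2$ to $\dot P_b/P_b$. It has the same sign as the term $2Fq\tau_i$ that we have kept, so including it would tighten (\ref{main2}).

\begin{table}[t]
\caption{Dependence of the results on the treatment of the data.}
\label{var}
\medskip
\centering\small
\begin{tabular}{lr}
\hline
\multicolumn{2}{c}{$\dot G/G$ ($10^{-14}$ yr$^{-1}$)}\\
Previous value, LLR \cite{llr} & $-0.50\pm0.96$\\
This work, eq.~(\ref{main1}) & $-0.85\pm0.61$\\
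\quad ephemeris error tripled & $-0.66\pm0.81$\\
\quad MESSENGER value \cite{genova} in place of (\ref{epm}) & $0.42\pm0.82$\\
\hline
\multicolumn{2}{c}{$\ddot G/G$ ($10^{-16}$ yr$^{-2}$)}\\
Previous value, LLR \cite{llr} & $1.6\pm2.0$\\
This work, eq.~(\ref{main2}) & $-0.14\pm0.55$\\
\quad dipole radiation allowed & $-0.45\pm0.68$\\
\quad common 20\% error in the Galactic terms & $-0.14\pm0.85$\\
\quad both of these & $-0.45\pm0.88$\\
\quad without J0737$-$3039 & $-0.45\pm0.67$\\
\quad without J1713+0747 & $0.40\pm0.90$\\
\hline\hline
\end{tabular}
\end{table}

Table \ref{var} shows how the results depend on the inputs. The main concern for (\ref{main1}) is the formal error of the ephemeris, since (\ref{epm}) and the MESSENGER value differ by $2.6\sigma$. The two share data, so we have not averaged them. Tripling the ephemeris error, as is customary for formal errors in LLR, or using the MESSENGER value instead, still leaves an error below that of (\ref{llr}). The gain is then only 15\%, and the low upper end of (\ref{int}) does rely on (\ref{epm}) as published. Even a complete correlation between the errors of (\ref{llr}) and (\ref{pl}) would raise the error of (\ref{main1}) only to $0.85\cdot10^{-14}$ yr$^{-1}$.

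The main concern for (\ref{main2}) is the Galactic correction, which also grows with distance. A common 20\% error shifts $q$ by $|[\tau\delta]|/[\tau^2]=0.65$, or by 0.57 in the fit (\ref{qk}). These shifts are added in quadrature in Table \ref{var}. The correction is most model dependent for PSR J1713+0747. There the older analytic approximation \cite{zhu15} gave $-0.10\cdot10^{-12}$, and it was replaced in \cite{zhu} by a full Galactic mass model. Dropping this pulsar altogether still improves on LLR by a factor of 2.2. As for the sensitivities, (\ref{sb}) gives $F>0.505$, 0.77, 0.64, 0.75 and 0.76 for the five systems. Any equation of state satisfying the stated conditions therefore increases the error in (\ref{main2}) by at most 21\%.

The limit (\ref{main2}) concerns changes that are smooth over a few thousand years. For faster changes the LLR value remains the relevant one. If a single quadratic law were assumed over cosmological times, geological and cosmological data would restrict it more strongly.

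Both results are consistent with a constant $G$. The 95\% interval (\ref{int}) is about a hundred times narrower than the $1\sigma$ interval (\ref{old}), and limits $|\dot G/G|$ to $3\cdot10^{-4}$ of the Hubble rate. The largest error in (\ref{pl}) is now that of the wind, and it could be reduced by averaging the in situ measurements over the same years as the ranging. The limit on $\ddot G/G$ will improve with longer timing of the double pulsar and better knowledge of the local Galactic acceleration.

\end{document}
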